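\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\vecdvec}{\vec{\dvec}}
\newcommand{\Omegau}{\Omega(\dvec)}
\newcommand{\Omegad}{\Omega(\vecdvec)}
\newcommand{\Mu}{\mathcal{M}(\dvec)}
\newcommand{\Md}{\mathcal{M}(\vecdvec)}
\newcommand{\dmax}{d_{\max}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of rapid mixing of the switch chain\\
for irregular graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The switch chain samples graphs, or directed graphs, with prescribed degrees by
repeatedly rewiring two edges. Greenhill and Sfragara proved that it mixes
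rapidly when the maximum degree is at most $\frac13\sqrt{M}$, where $M$ is the
degree sum. They proved a similar result for directed graphs with $m$ arcs and
all semi-degrees at most $\frac14\sqrt{m}$.

We give a short, elementary proof of both theorems. We sort the paths of length
two in the state space into complete bipartite graphs with at most six vertices,
and read off the spectral gap by counting those which contain a given
transition. No canonical paths or auxiliary chains are needed. The relaxation
time is at most $4M$ for graphs and at most $m$ for directed graphs, giving
mixing times $O(M^2\log M)$ and $O(m^2\log m)$, respectively.
\end{abstract}

\section{Introduction}\label{s:intro}

Suppose that we want a nearly uniform sample from the graphs, or directed
graphs, with a prescribed degree sequence. The switch chain produces one by
local moves. It picks two edges of the current graph and tries to reconnect
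their four endvertices, staying where it is if the result is not simple. The
exact rules appear in Sections~\ref{s:undirected} and~\ref{s:directed}. The
efficiency of the method is measured by the \emph{mixing time}
$\tau(\mathcal{M},\varepsilon)$, the number of steps after which the chain
$\mathcal{M}$ is within total variation distance $\varepsilon\in(0,1)$ of
uniform, whatever its initial state.

Greenhill and Sfragara~\cite{GS} gave polynomial bounds on the mixing time for
irregular degree sequences whose maximum degree is not too large. Their proof
takes the multicommodity flows built in~\cite{CDG,directed} and bounds their
load by a count of encodings with defects. Here we prove their two theorems,
with smaller bounds, from one algebraic identity and a direct count.

For a sequence $\dvec=(d_1,\ldots,d_n)$, let $\Omegau$ be the set of simple
graphs on $[n]=\{1,\ldots,n\}$ in which each vertex $j$ has degree $d_j$. The
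sequence is \emph{graphical} if there is such a graph. Put $M=\sum_j d_j$ and
$\dmax=\max_j d_j$, and let $\Mu$ be the switch chain on $\Omegau$.

\begin{theorem}\label{main}
If $\dvec$ is graphical and $1\leq\dmax\leq\frac13\sqrt{M}$ then
\[
 \tau(\Mu,\varepsilon)\leq 4M\left(\tfrac12 M\log M+\log(\varepsilon^{-1})\right).
\]
\end{theorem}

This implies~\cite[Theorem~1.1]{GS}, which has $\dmax^{14}M^9$ in place of the
factor $4M$, and which also assumes that $\dmax\geq3$ and that all degrees are
positive.

Next let $\vecdvec=((d_1^-,d_1^+),\ldots,(d_n^-,d_n^+))$, and let $\Omegad$ be
the set of directed graphs on $[n]$ in which each vertex $j$ has in-degree
$d_j^-$ and out-degree $d_j^+$. Loops and repeated arcs are not allowed, but
directed 2-cycles are. Let $m$ be the number of arcs, and let $\rmin$ and
$\rmax$ be the least and greatest of the $2n$ \emph{semi-degrees} $d_j^\pm$.
Call $\vecdvec$ \emph{digraphical} if $\Omegad\neq\emptyset$, and
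\emph{switch-irreducible} if the directed switch chain $\Md$ on $\Omegad$ is
irreducible.

\begin{theorem}\label{main-directed}
If $\vecdvec$ is digraphical and switch-irreducible, with $\rmin\geq1$ and
$\rmax\leq\frac14\sqrt{m}$, then
\[
 \tau(\Md,\varepsilon)\leq m\left(m\log m+\log(\varepsilon^{-1})\right).
\]
\end{theorem}

This implies~\cite[Theorem~1.2]{GS}, where the leading factor is
$\frac14\rmax^{16}m^{11}$ and $\rmax\geq2$ is assumed.

The idea is to look at two switches which are available from the same graph.
Usually they either commute, or else act together on three edges, like two
transpositions in the symmetric group $S_3$. In the square of the Laplacian,
the commuting pairs do no harm, and each copy of $S_3$ gains one unit. A given
switch lies in about $M$ such copies, and the requirement that graphs be simple
costs at most about $8\dmax^2$ units. Since $M\geq9\dmax^2$, the gain wins.

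Section~\ref{ss:history} discusses earlier work, and Section~\ref{ss:gap}
contains the two general lemmas that we need. We prove Theorem~\ref{main} in
Section~\ref{s:undirected} and Theorem~\ref{main-directed} in
Section~\ref{s:directed}. Only two outside results are used, both classical:
switches connect $\Omegau$, and eigenvalues bound the mixing time.

\subsection{History and related work}\label{ss:history}

Kannan, Tetali and Vempala~\cite{KTV} began the analysis of the switch chain
with regular bipartite graphs. Regular graphs were treated by Cooper, Dyer and
Greenhill~\cite{CDG}, and regular directed graphs by Greenhill~\cite{directed}.
The paper~\cite{GS}, which extends~\cite{SODA}, adapted these flow arguments to
irregular sequences.

Amanatidis and Kleer~\cite{AK} found a shorter route to rapid mixing in the
undirected case, valid for all strongly stable sequences. They start from a
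flow for the Jerrum--Sinclair chain~\cite{JS}, which also visits graphs with
slightly wrong degrees, and transfer it to the switch chain. Erd\H{o}s et
al.~\cite{unified} extended the flow method to all P-stable families, including
directed ones.

Sharper estimates are known in sparser ranges. Tikhomirov and
Youssef~\cite{TY} determined the order of the spectral gap for sparse regular
bipartite graphs. Robertson~\cite{Rob} used high-dimensional expansion to obtain
mixing time $O(\dmax^2M\log M)$ when $M\geq C\dmax^8$, for a large constant $C$.
In that range his bound is better than Theorem~\ref{main}.

The closest work in method is that of Fu, Qin and Wang~\cite{FQW}, who proved
rapid mixing for every bipartite degree sequence, and a preprint of
OpenAI~\cite{OAI}, which does the same for every undirected degree sequence.
These results need no bound on the degrees, and we do not recover them. Both
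papers pass to a chain which resamples the neighbourhoods of two vertices,
square its generator, and reduce to three \emph{vertices}. The resulting local
problem has unbounded size and requires a substantial inequality for matrices
with three rows. In~\cite{OAI} a further analysis of disjoint vertex pairs is
also needed. We square the generator of the switch chain itself and reduce to
three \emph{edges}, so that each local problem has at most six states.

Squaring a generator to bound its gap is an established technique: see
Knabe~\cite{Knabe}, and Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}. The
reduction to triples, with commuting pairs discarded, is taken from
Caputo~\cite{Caputo}, and Lemma~\ref{wedge} below is a graph-theoretic form of
that argument. Our count of forbidden cells is a standard switching estimate,
of the kind used for the ``3-switches'' of~\cite{GS}. The contribution of this
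paper is the decomposition of the state space to which these ideas are applied.

\subsection{Markov chains and wedge covers}\label{ss:gap}

Let $\Gamma$ be a finite connected graph with at least one edge. For a real
function $f$ on its vertices, define the Laplacian and the energy by
\[
 (L_\Gamma f)(x)=\sum_{y\sim x}\bigl(f(x)-f(y)\bigr),\qquad
 \En_\Gamma(f)=\langle f,L_\Gamma f\rangle=\sum_{xy\in E(\Gamma)}\bigl(f(x)-f(y)\bigr)^2 .
\]
Inner products and norms are Euclidean. Let $\lambda(\Gamma)$ be the least
positive eigenvalue of $L_\Gamma$. Expanding $f$ in eigenvectors shows that
\begin{equation}\label{square}
 \|L_\Gamma f\|^2\geq\lambda(\Gamma)\,\En_\Gamma(f),
\end{equation}
with equality when $f$ is an eigenvector for $\lambda(\Gamma)$. The Laplacian
eigenvalues of the complete bipartite graph $K_{p,q}$ lie in $\{0,p,q,p+q\}$,
so $\lambda(K_{p,q})\geq\min\{p,q\}$.

A \emph{wedge} is an unoriented path $yxz$ with two edges. Its \emph{centre} is
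$x$ and its \emph{ends} are $y,z$. A \emph{wedge cover} of $\Gamma$ is a finite
family $\cB$ of subgraphs, each a copy of some $K_{p,q}$ with $p,q\geq1$, such
that every wedge of $\Gamma$ lies in exactly one member of $\cB$. (Copies of
$K_{1,1}$ contain no wedge and may be repeated.) Give a copy $B$ of $K_{p,q}$
the \emph{weight} $w(B)=\min\{p,q\}-2$.

\begin{lemma}\label{wedge}
If $\cB$ is a wedge cover of $\Gamma$ then
\[
 \lambda(\Gamma)\geq 2+\min_{e\in E(\Gamma)}\ \sum_{B\in\cB:\ e\in E(B)}w(B).
\]
\end{lemma}

\begin{proof}
Expanding the square of $(L_\Gamma f)(x)$ and summing over $x$ gives
\[
 \|L_\Gamma f\|^2-2\En_\Gamma(f)
 =2\sum_{\text{wedges }yxz}\bigl(f(x)-f(y)\bigr)\bigl(f(x)-f(z)\bigr).
\]
The same identity holds in each $B\in\cB$, for the restriction of $f$ to $B$.
Each wedge lies in exactly one $B$, so by (\ref{square}) applied to each $B$,
\[
 \|L_\Gamma f\|^2-2\En_\Gamma(f)
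 =\sum_{B\in\cB}\bigl(\|L_Bf\|^2-2\En_B(f)\bigr)
 \geq\sum_{B\in\cB}w(B)\,\En_B(f).
\]
The last sum is at least $\En_\Gamma(f)$ times the minimum in the statement.
Take $f$ to be an eigenvector for $\lambda(\Gamma)$, and divide by
$\En_\Gamma(f)>0$.
\end{proof}

To pass to mixing times we use a standard bound~\cite[Proposition~1]{Sinclair}.
If an irreducible chain $\mathcal{M}$ on $\Omega$ has a symmetric transition
matrix, and all its eigenvalues other than $1$ have modulus at most
$1-\gamma<1$, then
\begin{equation}\label{mixing}
 \tau(\mathcal{M},\varepsilon)\leq\gamma^{-1}\left(\log|\Omega|+\log(\varepsilon^{-1})\right).
\end{equation}

\begin{lemma}\label{gap-to-mixing}
Let $\Gamma$ have vertex set $\Omega$, and let $\mathcal{M}$ have transition
matrix $P=I-L_\Gamma/D$, where $D>0$. If $0<\gamma\leq\lambda(\Gamma)/D$ and
$P(x,x)\geq\gamma/2$ for all $x\in\Omega$, then \emph{(\ref{mixing})} holds.
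\end{lemma}

\begin{proof}
The eigenvalues of $P$ other than $1$ are at most $1-\lambda(\Gamma)/D\leq1-\gamma$.
The matrix $P-\frac{\gamma}{2}I$ is nonnegative with row sums
$1-\frac{\gamma}{2}$, so every eigenvalue of $P$ is at least $-1+\gamma$.
\end{proof}

A chain with a single state has mixing time $0$, so from now on we assume that
there are at least two states.

\section{The undirected switch chain}\label{s:undirected}

We identify a graph with its edge set. From $G\in\Omegau$, the chain $\Mu$
selects a pair of vertex-disjoint edges and one of the three perfect matchings
of their four endvertices, both uniformly at random. It replaces the pair by
the matching if the result is simple, and otherwise stays at $G$. The number of
pairs is
\[
 N=\binom{M/2}{2}-\sum_{j=1}^n\binom{d_j}{2}\leq\frac{M^2}{8},
\]
which does not depend on $G$.

Let $\Gamma$ be the graph on $\Omegau$ in which $G$ and $H$ are adjacent when
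$|G\setminus H|=2$. As $G$ and $H$ have the same degrees, this happens exactly
when they differ by a switch:
\begin{equation}\label{switch}
 G\setminus H=\{a_1b_1,\,a_2b_2\},\qquad H\setminus G=\{a_1b_2,\,a_2b_1\},
\end{equation}
for distinct vertices $a_1,b_1,a_2,b_2$. The transition matrix is therefore
$P=I-L_\Gamma/(3N)$, and $P(G,G)\geq\frac13$. It is classical that $\Gamma$ is
connected for every graphical sequence~\cite{Hakimi,Taylor}.

\subsection{Defining the cover}\label{ss:cover}

Consider a wedge of $\Gamma$ with centre $G$ and ends $H,H'$. Its two switches
remove the sets $R=G\setminus H$ and $R'=G\setminus H'$, and add the sets
$A=H\setminus G$ and $A'=H'\setminus G$. Call the wedge \emph{bad} if
$A\cap A'\neq\emptyset$ or $R=R'$. Otherwise its \emph{type} is $|R\cap R'|$,
which is $0$ or $1$. The cover $\cB$ has three kinds of members.

\medskip\noindent{\bf Bad wedges.}\
Each bad wedge is a member by itself. It is a copy of $K_{1,2}$ and has weight
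$-1$.

\medskip\noindent{\bf Squares.}\
In a wedge of type 0, the sets $R,R',A,A'$ are pairwise disjoint. Performing
both switches gives a graph $G'\in\Omegau$, and $GHG'H'$ is a 4-cycle in
$\Gamma$. We call this 4-cycle a \emph{square}. All four of its wedges have
type 0, and each of them gives rise to this same square. Each square is a
member of $\cB$, of weight $0$.

\medskip\noindent{\bf Blocks.}\
A \emph{frame} consists of an unordered pair of 3-sets $X,Y\subseteq[n]$ with
$|X\cap Y|\leq1$, together with a simple graph $F$ on $[n]$ with degree
sequence $\dvec-\mathbf{1}_X-\mathbf{1}_Y$. Its \emph{cells} are the pairs $xy$
with $x\in X$ and $y\in Y$, viewed as a $3\times3$ array. The nine cells are
distinct as unordered pairs, because $|X\cap Y|\leq1$. A cell is
\emph{forbidden} if it is a loop or an edge of $F$. A \emph{transversal} is a
set of three cells, one in each row and each column. The \emph{block} of the
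frame is the subgraph of $\Gamma$ induced by the graphs $F\cup T$, where $T$
runs over the transversals with no forbidden cell.

The six transversals correspond to the permutations in $S_3$, and form two
classes of three according to parity. Transversals in the same class are
disjoint, while those in opposite classes share exactly one cell. Hence the
block is a copy of some $K_{p,q}$. Each cell lies in just one transversal of
each class, so if $k$ cells are forbidden then $p,q\geq3-k$. For every frame
with $p,q\geq1$ we put its block $B$ into $\cB$, and then
\begin{equation}\label{block-weight}
 w(B)\geq1-k.
\end{equation}

\begin{lemma}\label{frames}
Let $G,H\in\Omegau$ satisfy \emph{(\ref{switch})}. The frames whose block
contains $G$ and $H$ are in bijection with the set of ordered pairs
\[
 S=\bigl\{(a_3,b_3)\ :\ a_3b_3\in G\cap H,\ \ a_3\notin\{a_1,a_2\},\ \ b_3\notin\{b_1,b_2\}\bigr\}.
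\]
The frame of $(a_3,b_3)$ has $X=\{a_1,a_2,a_3\}$, $Y=\{b_1,b_2,b_3\}$ and
$F=(G\cap H)\setminus\{a_3b_3\}$.
\end{lemma}

\begin{proof}
In such a frame, the transversals of $G$ and $H$ share one cell. Their other
four cells form a $2\times2$ subarray, and are the edges of the 4-cycle
$a_1b_1a_2b_2$. So the rows and columns of this subarray are $\{a_1,a_2\}$ and
$\{b_1,b_2\}$, in some order. Name the sets so that $a_1,a_2\in X$, which can be
done in only one way since $|X\cap Y|\leq1$. The shared cell is then a pair in
$S$, and the frame has the stated form.

Conversely, take $(a_3,b_3)\in S$. If $|X\cap Y|\geq2$ then $a_3\in\{b_1,b_2\}$
and $b_3\in\{a_1,a_2\}$, so $a_3b_3$ is one of the four edges in (\ref{switch}).
This is impossible, as $a_3b_3\in G\cap H$. Thus we obtain a frame, and its
block contains $G$ and $H$.
\end{proof}

\begin{lemma}\label{cover}
The family $\cB$ is a wedge cover of $\Gamma$.
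\end{lemma}

\begin{proof}
The ends of a wedge in a block use disjoint transversals, which meet the
transversal of the centre in one cell each. Such a wedge has type 1. So each bad
wedge lies only in itself, and each wedge of type 0 lies only in its square. It
remains to show that a wedge of type 1 lies in the block of exactly one frame.

Write $R\cap R'=\{a_1b_1\}$ and label the other vertices so that
\[
 R=\{a_1b_1,a_2b_2\},\quad A=\{a_1b_2,a_2b_1\},\quad
 R'=\{a_1b_1,a_3b_3\},\quad A'=\{a_1b_3,a_3b_1\}.
\]
Here $a_3b_3\in G\cap H$, $a_3\neq a_1$ and $b_3\neq b_1$. Also $a_3\neq a_2$
and $b_3\neq b_2$, because $A\cap A'=\emptyset$. Hence $(a_3,b_3)\in S$. The
block of the corresponding frame contains $G$, $H$ and
$H'=F\cup\{a_1b_3,a_2b_2,a_3b_1\}$.

Now take any frame whose block contains the wedge. Its graph $F$ must be
$H\cap H'$. By Lemma~\ref{frames} for $G,H$, we may suppose that $a_1,a_2\in X$
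and $b_1,b_2\in Y$. By the same lemma for $G,H'$, one of $X,Y$ contains
$a_1,a_3$ and the other contains $b_1,b_3$. Since $a_1$ and $b_1$ cannot both
lie in $X\cap Y$, we have $a_3\in X$ and $b_3\in Y$. This is the frame already
found.
\end{proof}

\subsection{Analysing the cover}\label{ss:analysis}

\begin{lemma}\label{count}
We have $\lambda(\Gamma)\geq M-8\dmax^2+4$.
\end{lemma}

\begin{proof}
Write $\Delta=\dmax$ and fix an edge $GH$ of $\Gamma$, labelled as in
(\ref{switch}). We add up the weights of the members of $\cB$ which contain this
edge. Squares contribute nothing.

\medskip\noindent{\bf Bad wedges.}\
A switch from $G$ which adds a given edge $uv$ removes one edge at $u$ and one
edge at $v$, and is determined by these two edges. So at most $\Delta^2-1$
switches other than $G\to H$ add $a_1b_2$, and likewise for $a_2b_1$. At most
one other switch removes both $a_1b_1$ and $a_2b_2$. Thus $GH$ lies in at most
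$2\Delta^2-1$ bad wedges with centre $G$. The same bound holds for centre $H$,
so bad wedges contribute at least $-4\Delta^2+2$.

\medskip\noindent{\bf Blocks.}\
The graph $K=G\cap H$ has $M/2-2$ edges, and each of $a_1,a_2,b_1,b_2$ has
degree at most $\Delta-1$ in $K$. Therefore the set $S$ of Lemma~\ref{frames}
satisfies
\[
 |S|\geq(M-4)-4(\Delta-1)=M-4\Delta.
\]
In the frame of $(a_3,b_3)\in S$, five cells are used by the transversals of $G$
and $H$. Only the four boxed cells can be forbidden:
\[
 \begin{array}{ccc}
  a_1b_1 & a_1b_2 & \boxed{a_1b_3}\\[4pt]
  a_2b_1 & a_2b_2 & \boxed{a_2b_3}\\[4pt]
  \boxed{a_3b_1} & \boxed{a_3b_2} & a_3b_3
 \end{array}
\]
If $a_3b_1$ is forbidden then $a_3$ equals $b_1$ or is a neighbour of $b_1$ in
$K$. There are at most $\Delta$ such vertices $a_3$, and each has at most
$\Delta-1$ neighbours $b_3\neq b_1$ in $K$. So this cell is forbidden for at
most $\Delta(\Delta-1)$ pairs in $S$. By symmetry the same is true of each boxed
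cell. By (\ref{block-weight}), blocks contribute at least
\[
 |S|-4\Delta(\Delta-1)\geq M-4\Delta^2 .
\]

\medskip
Lemmas~\ref{wedge} and~\ref{cover} now give
$\lambda(\Gamma)\geq2+(-4\Delta^2+2)+(M-4\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\dmax^2\leq M/9$, Lemma~\ref{count} gives $\lambda(\Gamma)\geq M/9$.
Hence
\[
 \frac{\lambda(\Gamma)}{3N}\geq\frac{8}{27M}\geq\frac{1}{4M}.
\]
As $P(G,G)\geq\frac13$, Lemma~\ref{gap-to-mixing} applies with $\gamma=1/(4M)$.
Every graph in $\Omegau$ arises from a pairing of $M$ half-edges, so
$|\Omegau|\leq(M-1)(M-3)\cdots1\leq M^{M/2}$. The theorem follows from
(\ref{mixing}).
\end{proof}

The leading term in Lemma~\ref{count} cannot be improved. For
$\dvec=(1,\ldots,1)$ the lemma gives $\lambda(\Gamma)\geq M-4$, while the
centred indicator of a fixed edge has Rayleigh quotient $M-1$.

\section{The directed switch chain}\label{s:directed}

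In this section $ab$ denotes the arc $(a,b)$, and a directed graph is identified
with its arc set. From $G\in\Omegad$, the chain $\Md$ selects a uniformly random
unordered pair of distinct arcs $a_1b_1,a_2b_2$. It replaces them by
$a_1b_2,a_2b_1$ if the four vertices are distinct and neither new arc is in $G$.
Otherwise it stays at $G$.

Let $\vec\Gamma$ be the (undirected) graph on $\Omegad$ in which $G$ and $H$ are
adjacent when $|G\setminus H|=2$. Again this happens exactly when (\ref{switch})
holds for four distinct vertices, and so $P=I-L_{\vec\Gamma}/\binom m2$. We
assume that $\vecdvec$ is switch-irreducible, which means that $\vec\Gamma$ is
connected.

\subsection{Defining the cover}

Bad wedges, types and squares are defined as in Section~\ref{ss:cover}. A
directed switch is determined by the arcs it removes, so the case $R=R'$ does
not occur.

A frame is now a triple $(F,X,Y)$, where $X$ and $Y$ are any 3-subsets of $[n]$
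and $F$ is a directed graph with out-degrees $(d_j^+)_j-\mathbf{1}_X$ and
in-degrees $(d_j^-)_j-\mathbf{1}_Y$. The cells are the nine ordered pairs in
$X\times Y$. These are always distinct, so no condition on $X\cap Y$ is needed.
Forbidden cells, transversals and blocks are defined as before, and
(\ref{block-weight}) holds for the same reason. Let $\vec\cB$ consist of the bad
wedges, the squares and the blocks with $p,q\geq1$.

\begin{lemma}\label{cover-directed}
The family $\vec\cB$ is a wedge cover of $\vec\Gamma$. If $G,H\in\Omegad$
satisfy \emph{(\ref{switch})}, then the frames whose block contains $G$ and $H$
are in bijection with the set $S$, by the formulae of Lemma~\emph{\ref{frames}}.
\end{lemma}

\begin{proof}
In such a frame, the transversals of $G$ and $H$ share one cell $a_3b_3$. The
sets $X$ and $Y$ consist of the tails and the heads, respectively, of
$a_1b_1,a_2b_2,a_3b_3$. So $(a_3,b_3)\in S$ and the frame has the stated form.
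Conversely, each element of $S$ gives a frame whose block contains $G$ and $H$.

As in Lemma~\ref{cover}, all wedges in squares have type 0, all wedges in blocks
have type 1, and each wedge of type 0 lies in exactly one square. Given a wedge
of type 1, label its arcs as in that lemma. Then $(a_3,b_3)\in S$, and the
corresponding block contains the wedge. The frame is unique, since $F$ must be
$H\cap H'$, and $X$ and $Y$ must be the sets of tails and heads of $G\setminus F$.
\end{proof}

\subsection{Analysing the cover}

\begin{lemma}\label{count-directed}
We have $\lambda(\vec\Gamma)\geq m-8\rmax^2+4$.
\end{lemma}

\begin{proof}
Write $r=\rmax$ and fix an edge $GH$ of $\vec\Gamma$, labelled as in
(\ref{switch}).

\medskip\noindent{\bf Bad wedges.}\
A switch which adds the arc $uv$ is determined by the arc it removes with tail
$u$ and the arc it removes with head $v$. So $GH$ lies in at most $2(r^2-1)$ bad
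wedges with each of the two possible centres. These contribute at least
$-4r^2+4$.

\medskip\noindent{\bf Blocks.}\
In $K=G\cap H$, the out-degrees of $a_1,a_2$ and the in-degrees of $b_1,b_2$ are
at most $r-1$. Hence $|S|\geq(m-2)-4(r-1)$. Again only the four boxed cells can
be forbidden. If $a_3b_1$ is forbidden then either $a_3=b_1$, which holds for at
most $r$ pairs in $S$, or $a_3$ is an in-neighbour of $b_1$ in $K$. The latter
holds for at most $(r-1)^2$ pairs, since $b_3\neq b_1$. The other three cells
are treated in the same way, with directions reversed for $a_1b_3$ and $a_2b_3$.
By (\ref{block-weight}), blocks contribute at least
\[
 (m-2)-4(r-1)-4\bigl(r+(r-1)^2\bigr)=m-4r^2-2 .
\]

\medskip
Squares contribute nothing, so Lemmas~\ref{wedge} and~\ref{cover-directed} give
$\lambda(\vec\Gamma)\geq2+(-4r^2+4)+(m-4r^2-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-directed}]
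Since $\rmax^2\leq m/16$, Lemma~\ref{count-directed} gives
$\lambda(\vec\Gamma)\geq m/2$, and so $\lambda(\vec\Gamma)/\binom m2\geq1/m$.
As $\rmin\geq1$, every arc $uv$ of $G$ is followed by some arc $vz$, and the
chain stays at $G$ if it selects this pair. Each unordered pair arises in this
way from at most two arcs, so $P(G,G)\geq(m/2)/\binom m2\geq1/m$. Thus
Lemma~\ref{gap-to-mixing} applies with $\gamma=1/m$. Every element of $\Omegad$
arises from a bijection between $m$ tails and $m$ heads, so
$|\Omegad|\leq m!\leq m^m$. The theorem follows from (\ref{mixing}).
\end{proof}

\end{document}
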